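# Sharp rates and first-order asymptotics for the L log L relaxation of total variation denoising

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clason and Unterberger proved that an L log L regularization with parameter γ Γ-converges to the Rudin–Osher–Fatemi (ROF) functional, without a rate. We show that for every planar L² datum the minimizers converge in L² at the rate (γ log(1/γ))^{1/2}, and that this rate is optimal. In dimension at least three, the same rate holds for data in L^q with q>2, and no rate holds for L² data. We also determine the first-order term of the energy under additional hypotheses. For BV data it consists of the jump part of the derivative of the ROF solution, plus the Cantor part weighted by an explicit function of its local dimension.

## 1. Results

Let Ω⊂ℝ^N be a bounded Lipschitz domain, α>0 and f∈L²(Ω). Let κ be measurable with 0<κ₋≤κ≤κ₊<∞. Put

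$$F_0(v)=\tfrac12\|v-f\|_2^2+\alpha|Dv|(\Omega),$$
$$F_\gamma(v)=\tfrac12\|v-f\|_2^2+\alpha\int_\Omega|\nabla v|\Big(1+\gamma\log^+\frac{|\nabla v|}{\kappa}\Big)dx,$$

defined on BV∩L² and W^{1,1}∩L² respectively. Let u and u_γ be the unique minimizers, and m₀ and m_γ the minimum values. We write

$$L=\log\frac1\gamma,\qquad e_\gamma=\|u_\gamma-u\|_2,\qquad \Delta_\gamma=\frac{m_\gamma-m_0}{\alpha\gamma}\ge0,\qquad \mu=|Du|.$$

As usual Du=∇u dx+D^s u and D^s u=D^j u+D^c u. The jump set is J_u, and [u]>0 is the jump height. Constants C and c may depend on Ω, α, κ and f. The parameter γ is assumed small.

### Previous work

The Γ-convergence theorem of Clason and Unterberger [CU, §3.4] states that the F_γ are equicoercive and Γ-converge to F₀ in L¹. Hence m_γ→m₀ and u_γ→u in L¹. To my knowledge this is the best previous result for this model.

For power-growth approximations with p↓1, the results I know are also qualitative; see [EHH, T]. Rates are known for other approximations of total variation, such as regularized flows [FOP] and discretizations; see Domínguez and Milman [DM] and the references there.

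Expansions of order ε log(1/ε) are known in entropic optimal transport [CPT, MS]. The idea of estimating suboptimality and entropy separately comes from that literature.

### New results

**Theorem 1 (optimal rate).**

(a) Suppose N≤2, or f∈L^q(Ω) for some q>2. Then

$$e_\gamma^2\le 2(m_\gamma-m_0)\le C\gamma\log(1/\gamma).\tag{1}$$

The logarithm disappears on average: with γ_k=2^{-k}, we have $\sup_n\frac1n\sum_{k=1}^n e_{\gamma_k}^2/\gamma_k<\infty$.

(b) For every N there is a bounded datum on a box, with α=1, such that $\limsup_{\gamma\to0}e_\gamma^2/(\gamma L)>0$.

(c) Let N≥3 and let ϖ(γ)>0 tend to 0 as γ→0. Then there is f∈L²(Ω) with $\limsup_{\gamma\to0}e_\gamma/\varpi(\gamma)=\infty$.

**Theorem 2 (bounded data).** Let f∈L^∞(Ω).

(a) We have $|D^ju|(\Omega)\le\liminf\Delta_\gamma/L\le\limsup\Delta_\gamma/L\le|D^su|(\Omega)$.

(b) If D^c u=0, then e_γ²=o(γL) and

$$m_\gamma=m_0+\alpha|D^ju|(\Omega)\,\gamma L+o(\gamma L).$$

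(c) Suppose in addition that

$$\int_\Omega|\nabla u|\log^+|\nabla u|\,dx+\int_{J_u}[u]\log^+\frac1{[u]}\,d\mathcal H^{N-1}<\infty .$$

Then the remainder in (b) is O(γ), and e_γ≤C√γ. If D^j u≠0, then also e_γ≥c√γ.

The Cantor part requires a scale adapted to u. Let ω(x,r) be the essential oscillation of u on Ω∩B_r(x), taken to be zero if this set is empty. Define

$$R_s(x)=\sup\{r\in(0,\sqrt s\,]:\ r\,\omega(x,r)\le s\},\qquad h_s=\log\frac{s}{R_s^2},\qquad H(s)=\int_\Omega h_s\,d\mu .$$

**Theorem 3 (BV data).** Let f∈BV(Ω)∩L^N(Ω); for N≤2 this just means f∈BV(Ω). Then

$$H(\gamma)-C\le\Delta_\gamma\le H(\gamma)+C\log\log\frac1\gamma,\qquad e_\gamma^2\le C\gamma\log\log\frac1\gamma .\tag{2}$$

Suppose moreover that the local dimension

$$\lim_{r\to0}\frac{\log\mu(B_r(x))}{\log r}=:N-1+\beta(x)$$

exists for |D^c u|-a.e. x. Then 0≤β≤1 holds |D^c u|-a.e., and

$$\lim_{\gamma\to0}\frac{m_\gamma-m_0}{\alpha\gamma\log(1/\gamma)}=|D^ju|(\Omega)+\int_\Omega\frac{1-\beta}{1+\beta}\,d|D^cu|.\tag{3}$$

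Theorems 2(b) and 3 give the next term of the Γ-development. Indeed, if Δ_γ/L→ℓ, then (F_γ−m₀)/(γL) Γ-converges in L¹ to the functional equal to αℓ at u and to +∞ elsewhere.

By Theorem 1(b), the BV hypothesis in (2) cannot be dropped. I do not know whether the factor log log(1/γ) is necessary. Section 7 extends (1) and Theorems 2 and 3 to the regularizer ∫|∇v|^{1+γ}.

## 2. Preliminaries

We use standard BV theory [AFP] and the following two results.

* **[EG, Lemma 2.1], after rescaling.** There is b∈C_c^∞(ℝ^N;ℝ^N) such that the closed ball of radius σ about x+σb(x) lies in Ω, for all x∈Ω and all small σ>0.
* **[BSVY, Theorem 1.4(i)], with exponent −2.** For w∈BV(ℝ^N) and λ>0,

$$\iint_{\{|y-y'|\,|w(y)-w(y')|>\lambda\}}\frac{dy\,dy'}{|y-y'|^{N+2}}\le\frac{C_N}{\lambda}|Dw|(\mathbb R^N).\tag{4}$$

Throughout, ρ is a standard mollifier supported in the unit ball.

### Entropy

Let ψ(t)=(1+t)log(1+t)−t and E(v)=∫_Ω ψ(|∇v|). Then ψ′(t)=log(1+t). For t≥0 and g∈ℝ,

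$$gt-e^g\le\psi(t)\le t\log(1+t).\tag{5}$$

Since |ψ(t)−t log⁺t|≤t, we have

$$|F_\gamma(v)-F_0(v)-\alpha\gamma E(v)|\le C\gamma\|\nabla v\|_1\tag{6}$$

whenever F_γ(v)<∞. Also α‖∇u_γ‖₁≤m_γ≤½‖f‖₂².

### The dual field

Put ξ=(f−u)/α. Minimality of u is equivalent to

$$\int_\Omega\xi w\le|Dw|(\Omega)\quad\text{for all }w\in BV\cap L^2,\quad\text{with equality for }w=u.\tag{7}$$

By the Hahn–Banach theorem there is a field z with |z|≤1 and ∫ξw=∫z·∇w for all w∈W^{1,1}∩L². Expanding the square gives

$$F_0(v)-m_0=\tfrac12\|v-u\|_2^2+\alpha\Big(|Dv|(\Omega)-\int\xi v\Big)\ge\tfrac12\|v-u\|_2^2.\tag{8}$$

If F_γ(v)<∞, then F₀(v)=2F_γ(v)−F_{2γ}(v). Therefore

$$\tfrac12\|v-u\|_2^2\le2(F_\gamma(v)-m_0)-(m_{2\gamma}-m_0),\qquad e_\gamma^2\le4\alpha\gamma(\Delta_\gamma-\Delta_{2\gamma}).\tag{9}$$

**Lemma 4.** Let g≥0 be Lipschitz on $\overline\Omega$. For every constant k,

$$\int g\,d\mu=\int(u-k)(g\xi-z\cdot\nabla g).\tag{10}$$

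For every v∈W^{1,1}∩L²,

$$\int g|\nabla v|\ge\int g\,d\mu-(\|g\xi\|_2+\|\nabla g\|_2)\,\|v-u\|_2 .\tag{11}$$

*Proof.* Let Λ_g(w)=∫w(gξ−z·∇g); this is Anzellotti's pairing. For w∈W^{1,1}∩L² it equals ∫g z·∇w. In particular it vanishes on constants.

Approximating u by smooth functions, strictly in BV and strongly in L², gives Λ_g(u)≤∫g dμ. The same holds with ‖g‖_∞−g in place of g. By (7), the sum of these two inequalities is an equality. This proves (10).

Finally, ∫g|∇v|≥Λ_g(v)=Λ_g(u)+Λ_g(v−u), which gives (11). ∎

### Smoothing up to the boundary

Put Φ_σ=id+σb and S_σv=(ρ_σ∗v)∘Φ_σ.

**Lemma 5.** The operators S_σ are uniformly bounded on every L^q(Ω). For v∈BV(Ω),

$$\|S_\sigma v-v\|_1\le C\sigma|Dv|(\Omega),\qquad \|\nabla S_\sigma v\|_1\le(1+C\sigma)|Dv|(\Omega),$$
$$M:=\|\nabla S_\sigma v\|_\infty\le C\min\{\sigma^{-N}|Dv|(\Omega),\ \sigma^{-1}\|v\|_\infty\}.$$

If |Dv|=a dx+λ with a function a≥0 and a measure λ≥0, then

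$$E(S_\sigma v)\le(1+C\sigma)\Big[\int_\Omega\psi(a)+\log(1+M)\big(\lambda(\Omega)+C\sigma|Dv|(\Omega)\big)\Big].\tag{12}$$

*Proof.* For t∈[0,1] and |y|≤1, the map x↦x+tσ(b(x)+y) sends Ω injectively into Ω and has derivative I+O(σ). This gives the L^q bounds. Integration in t gives the L¹ estimate for smooth v, and strict approximation extends it to BV.

The bounds on M follow by differentiating either v or the kernel. Moreover

$$|\nabla S_\sigma v|\le(1+C\sigma)(\rho_\sigma*|Dv|)\circ\Phi_\sigma=A+B,$$

where A=(ρ_σ∗a)∘Φ_σ and B=(ρ_σ∗(λ+Cσ|Dv|))∘Φ_σ. Integrating gives the bound on ‖∇S_σv‖₁.

If t≤min{M,A+B}, then ψ(t)≤ψ(A)+B log(1+M). Integrate this inequality, change variables, and apply Jensen's inequality to obtain (12). ∎

### Level sets

Let U_t={u>t}, and let P denote perimeter relative to Ω. The next lemma is essentially known; see [CDPP, BIM]. We include the proof because we need it up to the boundary.

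**Lemma 6.** If f∈L^q with 2<q<∞, then u∈L^q. If f∈L^N, then u∈L^∞, and there is r₀>0 such that the following hold for all x∈ℝ^N and r≤r₀.

(i) For t outside a fixed null set, and for U=U_t or U=Ω∖U_t, the condition |U∩B_r(x)|>0 implies |U∩B_{2r}(x)|≥cr^N.

(ii) μ(B_r(x))≤Cr^{N−1}ω(x,2r).

(iii) If B_{2r}(x)⊂Ω, then r^{N−1}ω(x,r)≤Cμ(B_{2r}(x)).

*Proof.* By (7), we have ∫ξ=0 and |∫_A ξ|≤P(A) for all measurable A⊂Ω. Equality in (7) and the coarea formula then give $P(U_t)=\int_{U_t}\xi$ for a.e. t. So for a.e. t>0,

$$\alpha P(U_t)+\int_{U_t}u\le\int_{U_t}|f|.\tag{13}$$

Drop the perimeter, multiply by t^{q−2}, integrate over (0,T), and use Hölder's inequality. This gives ‖min(u⁺,T)‖_q≤‖f‖_q. Let T→∞; the negative part is symmetric.

Now let f∈L^N. The relative isoperimetric inequality reads P(A)≥c₀|A|^{1−1/N} for 0<|A|≤|Ω|/2. For large t with |U_t|>0, inequality (13) would give $\alpha c_0\le\|f\|_{L^N(U_t)}$. This is impossible because |U_t|→0. So u is bounded above, and likewise below. In particular ξ∈L^N.

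(i) Take U=U_t; for the complement, replace ξ by −ξ. Let V(s)=|U∩B_s(x)|. For a.e. s,

$$P(U\cap B_s)+P(U\setminus B_s)\le P(U)+2V'(s).$$

Since $P(U\setminus B_s)\ge\int_{U\setminus B_s}\xi$ and $P(U)=\int_U\xi$, for a.e. small s with V(s)>0 we get

$$c_0V^{1-1/N}\le P(U\cap B_s)\le\|\xi\|_{L^N(\Omega\cap B_s)}V^{1-1/N}+2V'.$$

Choose r₀ so that the norm on the right is at most c₀/2 for all x and all s≤2r₀. Integration over (r,2r) proves (i).

(ii) Use (10) with a cutoff g between B_r(x) and B_{2r}(x), and with k the essential infimum of u on Ω∩B_{2r}(x). Note that $\int_{\Omega\cap B_{2r}}|\xi|\le Cr^{N-1}$.

(iii) Consider a.e. t between the essential bounds of u on B_r(x). By (i) and the isoperimetric inequality in B_{2r}(x), the set U_t has perimeter at least cr^{N−1} in that ball. Integrate in t. ∎

## 3. The lower bound

In this section f∈L^N, so u is bounded, and s is small. The definition of R_s gives:

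* cs≤R_s≤√s, and hence 0≤h_s≤C log(1/s).
* R_s(x) ω(x,R_s(x))≤s, because ω(x,·) is nondecreasing and left-continuous.
* R_s is 1-Lipschitz, because B_{r−|x−y|}(y)⊂B_r(x).
* R_s≤R_{2s}≤2R_s.

The last property implies

$$|H(2s)-H(s)|\le\mu(\Omega)\log2.\tag{14}$$

**Lemma 7.** $\int_\Omega R_s^{-2}\,dx\le C/s$.

*Proof.* The set {R_s=√s} contributes at most |Ω|/s. Suppose R=R_s(x)<√s. Then ω(x,2R)>s/(2R).

Choose levels t₁<t₂ as in Lemma 6(i), strictly between the essential bounds of u on Ω∩B_{2R}(x), with t₂−t₁>s/(4R). Each of the sets {u>t₂} and {u≤t₁} has measure at least cR^N in B_{4R}(x).

Hence, for a small fixed ϑ>0, there is a set of pairs (y,y′) of points of Ω∩B_{4R}(x), of measure at least c′R^{2N}, on which

$$u(y)-u(y')>\frac{s}{4R},\qquad \vartheta R\le|y-y'|\le8R .$$

These pairs lie in G={(y,y′)∈Ω² : |y−y′||u(y)−u(y′)|>ϑs/4}. Consequently

$$R_s(x)^{-2}\le C\iint_G\frac{\mathbf 1_{\{|x-y|\le4|y-y'|/\vartheta\}}}{|y-y'|^{2N+2}}\,dy\,dy'.$$

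Integration in x gives $C\iint_G|y-y'|^{-N-2}\,dy\,dy'$. By (4), applied to a BV extension of u, this is at most C/s. ∎

**Proposition 8.** For all v∈W^{1,1}∩L² and all small s,

$$E(v)\ge H(s)-C-Cs^{-1/2}\|v-u\|_2.\tag{15}$$

Consequently Δ_γ≥H(γ)−C.

*Proof.* Lemma 7 gives $\int e^{h_s}\le C$ and $\|\nabla h_s\|_2^2\le4\int R_s^{-2}\le C/s$. Also ‖h_sξ‖₂≤C log(1/s)≤Cs^{-1/2}. By (5), $E(v)\ge\int h_s|\nabla v|-\int e^{h_s}$. Now (11) gives (15).

Combining (6), (8) and (15) with s=γ, we get

$$m_\gamma-m_0\ge\tfrac12e_\gamma^2+\alpha\gamma H(\gamma)-C\gamma-C\sqrt\gamma\,e_\gamma\ge\alpha\gamma H(\gamma)-C'\gamma .\qquad∎$$

## 4. Proofs of Theorems 1(a) and 2

**Proof of Theorem 1(a).** By Lemma 6, u∈L^q for some finite q>2. Lemma 5 and interpolation between L¹ and L^q give ‖S_σu−u‖₂≤Cσ^θ, where θ=(q−2)/(2q−2).

Take σ=γ^{1/θ} and v_γ=S_σu. Then F₀(v_γ)≤m₀+Cγ. Inequality (12) with a=0 gives E(v_γ)≤CL. Now (6) and (8) prove (1).

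Summing (9) gives $\sum_{k=1}^n e_{\gamma_k}^2/\gamma_k\le4\alpha\Delta_{\gamma_n}\le Cn$. ∎

**Proof of Theorem 2.** Put j=|D^j u|(Ω). At x∈J_u we have ω(x,r)≥[u](x) for all r. Hence R_s(x)≤s/[u](x), and

$$H(s)\ge\int_{J_u}\Big(\log\frac1s-2\log^+\frac1{[u]}\Big)^+[u]\,d\mathcal H^{N-1}.\tag{16}$$

Proposition 8 and Fatou's lemma give the lower bound in (a).

For the upper bound take v_γ=S_γu. Since f and u are bounded, Lemma 5 gives F₀(v_γ)≤m₀+Cγ and ‖∇v_γ‖_∞≤C/γ. Using (12) with a=min{|∇u|,k}, we obtain

$$\limsup\Delta_\gamma/L\le|D^su|(\Omega)+\int(|\nabla u|-k)^+.$$

Letting k→∞ proves (a). Part (b) follows from (a) and (9).

In case (c), inequality (16) gives H(s)≥j log(1/s)−C. Inequality (12) with a=|∇u| gives Δ_γ≤jL+C. So Δ_γ=jL+O(1), and (9) yields e_γ²≤Cγ.

Finally suppose j>0. Then e_γ>0, because u∉W^{1,1}. Since F₀(u_γ)≥m₀, we have E(u_γ)≤Δ_γ+C≤jL+C. On the other hand, (15) with s=e_γ² gives E(u_γ)≥j log(1/e_γ²)−C. Therefore e_γ²≥cγ. ∎

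## 5. Proof of Theorem 3

Write d(x)=dist(x,ℝ^N∖Ω). We first show that μ does not concentrate at the boundary.

**Lemma 9.** If f∈L^N, there is θ∈(0,1] such that μ({d<r})≤Cr^θ.

*Proof.* Let x∈∂Ω. Choose coordinates in which Ω is locally {y_N>φ(y′)}, with φ Lipschitz. For small r put

$$D=\{y:\ |y'-x'|<4r,\ \ \vartheta r<y_N-\varphi(y')<Kr\}.$$

If K is large, then |(Ω∩B_{4r}(x))∖D|≤Cϑr^N. Fix ϑ small. By Lemma 6(i), for a.e. t between the essential bounds of u on Ω∩B_{2r}(x), both U_t and its complement have measure at least cr^N in D.

The set D is a bi-Lipschitz image of a cylinder of size r, with uniform constants. The relative isoperimetric inequality in D and the coarea formula give r^{N−1}ω(x,2r)≤Cμ(D). By Lemma 6(ii), μ(B_r(x))≤Cμ(D).

For a fixed A≥2 we have D⊂B_{Ar}(x)∩{d≥r/A}. Sum over a maximal r/2-separated subset of ∂Ω. The balls B_r(x) cover Ω∩{d<r/2}, and the balls B_{Ar}(x) have bounded overlap. With ν(r)=μ({d<r}), this gives

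$$\nu(r/A)\le C\big(\nu(Ar)-\nu(r/A)\big).$$

Thus $\nu(r/A)\le\frac{C}{C+1}\nu(Ar)$. Iteration proves the lemma. ∎

We now construct a competitor. Mollification at a scale near R_γ has the right entropy, but it does not control the total variation up to O(γ). We therefore use it only as a comparison function in an auxiliary problem. The solution of that problem will increase the total variation by at most O(γ).

Write R=R_γ and h=h_γ, and set

$$\delta=L^{-1/\theta}\le1/L,\qquad\varepsilon=\gamma\delta^2,\qquad\sigma=\gamma^2,\qquad\eta=\min\{1,(d/\delta-2)^+\}.$$

Let ū∈BV(ℝ^N) be a bounded, compactly supported extension of u with |Dū|(∂Ω)=0. It exists by [AFP, Proposition 3.21] and truncation. In Steps 1–3, unlabelled integrals and norms are over ℝ^N.

**Step 1: a comparison function.** Put ũ=ρ_σ∗ū and

$$r(x)=\delta^2\min\{R(x),(d(x)-\delta)^+\},\qquad w(x)=\int\tilde u(x+r(x)y)\rho(y)\,dy.$$

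The function w is Lipschitz with compact support. For t∈[0,1] and |y|≤1, the map x↦x+t r(x)y is bi-Lipschitz with Jacobian at least 1−δ².

For small γ we have R≤δ and r+σ≤R/2. Hence, wherever r(x)>0, the ball B_{R(x)}(x) lies in Ω, and ũ oscillates by at most γ/R(x) on B_{r(x)}(x). This gives the two bounds

$$|w-\tilde u|\le\frac\gamma R,\qquad |w-\tilde u|(x)\le\delta^2R(x)\int_0^1\!\!\int|\nabla\tilde u|(x+t\,r(x)y)\rho(y)\,dy\,dt .$$

Multiplying them and integrating yields ‖w−ũ‖₂²≤Cε. Also ‖ũ−ū‖₂²≤Cσ≤Cε. Hence

$$\|w-\bar u\|_2^2\le C\varepsilon.\tag{17}$$

On {η>0} we have r=δ²R. The derivatives of the kernel ρ_r(x−·) in x and in r have mean zero and L¹ norm at most C/r. Thus on this set

$$|\nabla w|\le\frac{C\gamma}{\delta^2R^2}=C\delta^{-2}e^{h}.$$

By (5), ψ(|∇w|)≤(h+C log L)|∇w| there. On the same set, the chain rule gives

$$|\nabla w(x)|\le(1+\delta^2)\iint\rho_\sigma(x+r(x)y-\zeta)\,\rho(y)\,d\mu(\zeta)\,dy .$$

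In this integral |ζ−x|≤R(x)/2, so h(x)≤h(ζ)+1. Integrating first in x, and using h≤CL, we get

$$\int\eta^2\psi(|\nabla w|)\le(1+C\delta^2)\int(h+C\log L)\,d\mu\le H(\gamma)+C\log L.\tag{18}$$

**Step 2: the auxiliary problem.** Let Ψ(p)=ψ(|p|). This function is C², with 0<D²Ψ≤I. For τ>0 let v∈H¹(ℝ^N) minimize

$$\tfrac12\|v-\bar u\|_2^2+\varepsilon\int\eta^2\Psi(\nabla v)+\tfrac\tau2\|\nabla v\|_2^2.$$

We will take τ small, depending on γ. Truncation shows that ‖v‖_∞≤‖ū‖_∞. If τ‖∇w‖₂²≤ε, comparison with w and (17)–(18) give

$$\int\eta^2\psi(|\nabla v|)\le H(\gamma)+C\log L,\qquad\|v-\bar u\|_2^2\le C\varepsilon L\le C\gamma.\tag{19}$$

The Euler–Lagrange equation is

$$v-\bar u=\operatorname{div}Y,\qquad Y=\varepsilon\eta^2D\Psi(\nabla v)+\tau\nabla v.\tag{20}$$

It is uniformly elliptic, and η is Lipschitz. Difference quotients therefore give v∈H²(ℝ^N), and hence Y∈H¹.

**Step 3: the total variation of v.** We test (20) with the divergence of a convex-gradient field. This is a familiar device for linear-growth problems; compare [ŁR].

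For k>0 let G(p)=(k²+|p|²)^{1/2} and X=DG(∇v). Then X∈H¹ and |X|≤1. Put

$$t=|\nabla v|,\qquad A=D^2G(\nabla v),\qquad Q=D^2\Psi(\nabla v),\qquad B=A^{1/2}(D^2v)\,Q^{1/2}.$$

The chain rule gives

$$\sum_{i,l}\partial_iX_l\,\partial_lY_i=\varepsilon\eta^2|B|^2+2\varepsilon\eta\,(A^{1/2}\nabla\eta)\cdot BQ^{-1/2}D\Psi(\nabla v)+\tau|A^{1/2}D^2v|^2 .$$

We have A≤I/t and |Q^{-1/2}DΨ(∇v)|²=ψ′(t)²/ψ″(t)=(1+t)log²(1+t). Also log²(1+t)≤t. Completing the square, we get

$$\sum_{i,l}\partial_iX_l\,\partial_lY_i\ge-\varepsilon|A^{1/2}\nabla\eta|^2\,|Q^{-1/2}D\Psi(\nabla v)|^2\ge-\varepsilon|\nabla\eta|^2(1+t)\ge-\gamma(1+t)\mathbf 1_\Omega .$$

For H¹ fields on ℝ^N, the integral of the left side equals ∫div X div Y. Hence

$$\int X\cdot\nabla v=-\int\bar u\operatorname{div}X-\int\operatorname{div}Y\operatorname{div}X\le|D\bar u|(\mathbb R^N)+\gamma\int_\Omega(1+|\nabla v|).$$

As k↓0, the left side increases to ∫|∇v|.

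On $O=\mathbb R^N\setminus\overline\Omega$, equation (20) reads v−ū=τΔv. Since v is uniformly bounded, v→ū in distributions on O as τ→0. By lower semicontinuity, ∫_O|∇v|≥|Dū|(O)−γ for small τ. Subtracting, and using |Dū|(∂Ω)=0, we conclude that

$$\int_\Omega|\nabla v|\le\mu(\Omega)+C\gamma.\tag{21}$$

**Step 4: the fidelity term.** This is the only step that uses f∈BV. Extend ξ by zero, so that ξ∈BV(ℝ^N), and put ξ_γ=ρ_γ∗ξ. Then

$$\|\xi_\gamma-\xi\|_1\le C\gamma,\qquad\|\nabla\xi_\gamma\|_1\le C,\qquad\|\nabla\xi_\gamma\|_\infty\le C\gamma^{-N}.$$

Test (20) with ξ_γ, and use (5) with g=log(1+|∇v|)=|DΨ(∇v)|. For small τ,

$$\Big|\int_\Omega\xi(v-u)\Big|\le C\gamma+\varepsilon\int_\Omega\big(\psi(|\nabla\xi_\gamma|)+1+|\nabla v|\big)+\tau\|v\|_\infty\|\Delta\xi_\gamma\|_1\le C\gamma+C\varepsilon L\le C\gamma .$$

Together with (8), (19) and (21), this gives F₀(v|_Ω)≤m₀+Cγ.

**Step 5: the boundary layer.** Apply (11) with g=η². By (19), (21) and Lemma 9,

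$$\int_\Omega(1-\eta^2)|\nabla v|\le\mu(\{d<3\delta\})+C\gamma+C\sqrt\gamma/\delta\le C/L .$$

Set v_γ=S_σ(v|_Ω). Lemma 5 gives ‖v_γ−v‖_{L²(Ω)}≤Cγ and F₀(v_γ)≤m₀+Cγ.

Now use (12) with a=η²|∇v| and λ=(1−η²)|∇v|dx. We have ψ(η²t)≤η²ψ(t) and M≤Cγ^{-2}. So (19) gives E(v_γ)≤H(γ)+C log L.

By (6) and Proposition 8, the bounds on Δ_γ in (2) follow. The bound on e_γ then follows from (9) and (14).

**Step 6: proof of (3).** Suppose μ has local dimension N−1+β at x. Lemma 6(ii) and (iii) give ω(x,r)=r^{β+o(1)}. Since u is bounded, β≥0. Since liminf_{r→0} r^{-N}μ(B_r(x))>0 for μ-a.e. x, we also have β≤1 at μ-a.e. such point.

At jump points, [u](x)≤ω(x,r)≤C, so the relation ω(x,r)=r^{β+o(1)} holds with β=0. At |∇u|dx-a.e. point it holds with β=1, by differentiation of measures. So it holds μ-a.e.

It follows that R_γ(x)=γ^{1/(1+β)+o(1)}, and therefore

$$\frac{h_\gamma(x)}L\longrightarrow\frac2{1+\beta}-1=\frac{1-\beta}{1+\beta}\qquad\mu\text{-a.e.}$$

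Since 0≤h_γ/L≤C, dominated convergence and (2) give (3). ∎

## 6. Examples and optimality

Let α=1 and Ω=(−1,2)×(0,1)^{N−1}. Take a set Z with {0,1}⊂Z⊂[0,1] and a probability measure supported in Z. Let u(x₁) be its distribution function, and put

$$V(x_1)=\operatorname{dist}(x_1,Z),\qquad f=u+V'.$$

Then |f|≤2. The field z=(1−V,0,…,0) has zero normal trace, and ξ=V′=−div z satisfies (7). So u is the ROF minimizer for f. By (8),

$$F_0(v)-m_0\ge\tfrac12\|v-u\|_2^2+\int_\Omega V|\nabla v|\tag{22}$$

for v∈W^{1,1}∩L². Equality holds when v is a nondecreasing function of x₁.

For example, take Z=[0,1] and the middle-thirds Cantor measure. Then f∈BV and β=log 2/log 3. The limit (3) equals log(3/2)/log 6. So both outer inequalities in Theorem 2(a) can be strict.

**Proof of Theorem 1(b).** Start with A₀=[0,1] and M₀=1. Suppose A_{n−1} is a union of M_{n−1} disjoint closed intervals. Choose a large multiple M=M_n of M_{n−1}, and put

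$$\gamma=M^{-4},\qquad\ell=\gamma^{3/4}L/16 .$$

We have Mℓ→0 as M→∞. So for large M we can place M/M_{n−1} disjoint *cells* in each interval of A_{n−1}, each cell being a translate of [0,4ℓ]. In a cell, call [ℓ,ℓ+γ] the *core* and [3ℓ,4ℓ] the *reservoir*. Let A_n be the union of the cores.

Take the probability measure on ⋂A_n that gives mass 1/M_n to each core of generation n. Let Z be the union of {0,1}, the set ⋂A_n, and all reservoirs. Fix a generation n, with its parameters M, γ, ℓ.

*Upper bound.* Let v be the distribution function of the uniform probability measure on the reservoirs of generation n. Then V|∇v|=0. Also v=u outside the cells, and |v−u|≤1/M inside them. Hence

$$\tfrac12\|v-u\|_2^2\le\frac{2\ell}M=\frac{\gamma L}8,\qquad E(v)\le\log\Big(1+\frac1{M\ell}\Big)\le\frac L2+C.$$

Thus Δ_γ≤(5/8)L+C.

*Lower bound.* Put φ(x₁)=(1−2 dist(x₁,A_n)/ℓ)⁺. The open ℓ-neighbourhood of a core meets Z only inside that core. Therefore V≥dist(·,A_n) on {φ>0}.

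The function g=¾Lφ−V/γ then satisfies

$$\int_{\{\varphi>0\}}e^g\le\gamma^{-3/4}\cdot M\cdot3\gamma=3.$$

Applying (5) on {φ>0}, together with (6) and (22), gives

$$\Delta_\gamma\ge\tfrac34L\int\varphi|\nabla u_\gamma|-C.$$

Moreover ‖φ′‖₂²=4M/ℓ=64/(γL), so

$$\int\varphi|\nabla u_\gamma|\ge\int\varphi\,\partial_1u_\gamma=1-\int\varphi'(u_\gamma-u)\ge1-\frac{8e_\gamma}{\sqrt{\gamma L}}.$$

Comparing the two bounds on Δ_γ yields $e_\gamma/\sqrt{\gamma L}\ge1/48-o(1)$ along γ=M_n^{-4}. ∎

**Proof of Theorem 1(c).** Choose γ_k↓0 with ϖ(γ_k)≤4^{-k}, and choose disjoint balls Q_k⊂Ω. Fix ζ∈C_c^∞(B₂;ℝ^N) with |ζ|≤1 and ζ(y)=−y for |y|=1.

For small r_k choose an integer n_k with 4^{-k}≤n_k r_k^{N−2}≤2·4^{-k}. Since n_k r_k^N≤2r_k², we can place n_k disjoint balls B_{2r_k}(x_{ki}) in Q_k. Call their union W_k. Define

$$u=\sum_{k,i}r_k^{-1}\mathbf 1_{B_{r_k}(x_{ki})},\qquad z_k=\sum_i\zeta\Big(\frac{\cdot-x_{ki}}{r_k}\Big),\qquad\xi_k=-\operatorname{div}z_k,\qquad f=u+\alpha\sum_k\xi_k .$$

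Then ‖ξ_k‖₂≤C2^{-k} and ∫ξ_k u=|Du|(W_k)≥c4^{-k}. Also u∈BV∩L² and ‖f‖₂≤C. None of these constants depends on the radii. Condition (7) holds with ξ=Σξ_k, so u is the ROF minimizer.

On one hand,

$$\int_{W_k}|\nabla u_\gamma|\ge\int\xi_ku_\gamma\ge c4^{-k}-C2^{-k}e_\gamma .$$

On the other hand, E(u_γ)≤C/γ. Inequality (5) with g=log(1/r_k) gives

$$\int_{W_k}|\nabla u_\gamma|\le\frac{E(u_\gamma)+|W_k|/r_k}{\log(1/r_k)}\le\frac{C}{\gamma\log(1/r_k)}.$$

Choose r_k so small that the last expression is at most c4^{-k}/2 when γ=γ_k. Then e_{γ_k}≥c′2^{-k}, and so e_{γ_k}/ϖ(γ_k)→∞. ∎

## 7. The p-Laplacian approximation

**Corollary 10.** Estimate (1) and Theorems 2 and 3 remain true when F_γ is replaced by

$$G_\gamma(v)=\tfrac12\|v-f\|_2^2+\alpha\int_\Omega|\nabla v|^{1+\gamma}.$$

*Proof.* Take κ=1. Since t^{1+γ}≥t+γt log t≥t+γt log⁺t−γ, we have G_γ≥F_γ−Cγ.

Each competitor v_γ in Sections 4 and 5 satisfies ‖∇v_γ‖₁≤C and ‖∇v_γ‖_∞≤γ^{-C}. For t≤γ^{-C} we have t^{1+γ}≤t+γt log⁺t+C′γ²L²t. Hence G_γ(v_γ)≤F_γ(v_γ)+Cγ.

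The minimizer w_γ of G_γ therefore satisfies

$$m_\gamma-C\gamma\le F_\gamma(w_\gamma)-C\gamma\le\min G_\gamma\le F_\gamma(v_\gamma)+C\gamma .$$

This transfers all the energy bounds. The bounds on ‖w_γ−u‖₂ follow as before from (8), the first inequality in (9), and (15), each applied with v=w_γ. ∎

## References

[AFP] L. Ambrosio, N. Fusco, D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems*, Oxford University Press, 2000.

[BIM] K. Bredies, J. A. Iglesias, G. Mercier, *Boundedness and unboundedness in total variation regularization*, arXiv:2203.03264.

[BSVY] H. Brezis, A. Seeger, J. Van Schaftingen, P.-L. Yung, *Families of functionals representing Sobolev norms*, Anal. PDE 17 (2024); arXiv:2109.02930.

[CDPP] A. Chambolle, V. Duval, G. Peyré, C. Poon, *Geometric properties of solutions to the total variation denoising problem*, Inverse Problems 33 (2017).

[CPT] G. Carlier, P. Pegon, L. Tamanini, *Convergence rate of general entropic optimal transport costs*, arXiv:2206.03347.

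[CU] C. Clason, T. Unterberger, *Orlicz space relaxation of total variation denoising*, arXiv:2609.26645v2.

[DM] O. Domínguez, M. Milman, *Quantitative Γ-convergence: a variational extrapolation framework*, arXiv:2610.06645.

[EG] A. Ern, J.-L. Guermond, *Mollification in strongly Lipschitz domains with application to continuous and discrete de Rham complexes*, Comput. Methods Appl. Math. 16 (2016), 51–75.

[EHH] M. Eleuteri, P. Harjulehto, P. Hästö, *Minimizers of abstract generalized Orlicz–bounded variation energy*, arXiv:2112.06622.

[FOP] X. Feng, M. von Oehsen, A. Prohl, *Rate of convergence of regularization procedures and finite element approximations for the total variation flow*, Numer. Math. 100 (2005).

[ŁR] M. Łasica, P. Rybka, *Existence of W^{1,1} solutions to a class of variational problems with linear growth on convex domains*, Indiana Univ. Math. J. 70 (2021).

[MS] H. Malamut, M. Sylvestre, *Convergence rates of the regularized optimal transport: disentangling suboptimality and entropy*, arXiv:2306.06940.

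[T] J. M. Tölle, *Convergence of solutions to the p-Laplace evolution equation as p goes to 1*, arXiv:1103.0229.
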